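\documentclass[11pt]{article}
\usepackage{geometry,latexsym,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{ob}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{clm}{Claim}[thm]
\renewcommand{\theclm}{\thethm.\Alph{clm}}

\newcommand{\gLT}{\gamma_t^L}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\claimproof}{\noindent\emph{Proof of claim.} }

\begin{document}

\title{Locating-Total Dominating Sets in Twin-Free Graphs\\ without $4$-Cycles: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $D$ of vertices in a graph $G$ is a locating-total dominating set if $N(v)\cap D$ is nonempty for all vertices $v$, and no two vertices $v$ outside $D$ give the same set $N(v)\cap D$. The least size of such a set is written $\gLT(G)$. Foucaud and Henning proved that $\gLT(G)\le\frac{2}{3}n$ whenever $G$ is a twin-free graph of order~$n$ having no isolated vertex and no $4$-cycle, and they determined when equality holds. We give a short, self-contained proof of both parts of their theorem. It uses no induction: the required set is read off from one extremal spanning forest. The same argument yields the stronger bound $\gLT(G)\le\frac{1}{2}(n+p)$, where $p$ is the largest number of vertex-disjoint $3$-vertex paths in~$G$.
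\end{abstract}

\section{Introduction}

Let $D$ be a set of vertices in a graph $G$. We call $D$ a \emph{total dominating set}, or TD-set, if each vertex of $G$, whether in $D$ or not, has a neighbor in $D$. If in addition no two vertices outside $D$ have the same set of neighbors in $D$, then $D$ is a \emph{locating-total dominating set}, or LTD-set. The size of a smallest LTD-set is the \emph{location-total domination number} $\gLT(G)$. Haynes, Henning and Howard~\cite{hhh06} introduced these sets as a variant of the locating-dominating sets of Slater~\cite{S88}.

Cockayne, Dawes and Hedetniemi~\cite{CDH80} showed that two-thirds of the vertices suffice to totally dominate a connected graph on three or more vertices, and Brigham, Carrington and Vitray~\cite{BCV00} found the graphs that need this many. Foucaud and Henning~\cite{FH16} obtained the corresponding results for LTD-sets in graphs with neither twins nor $4$-cycles. The purpose of this paper is to give a short proof of their theorem.

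\medskip
\noindent\textbf{Definitions and notations.} Graphs are finite and simple. We write $N_G(v)$, or just $N(v)$, for the set of neighbors of $v$ in $G$. Distinct vertices $u$ and $v$ are \emph{twins} if $N(u)=N(v)$ or $N(u)\cup\{u\}=N(v)\cup\{v\}$; equivalently, if no third vertex is adjacent to exactly one of them. A graph without twins is \emph{twin-free}. When we exclude $4$-cycles, we exclude them as subgraphs, induced or otherwise. The path and the cycle of order $t$ are $P_t$ and $C_t$. In a path $abc$, the vertex $b$ is the \emph{center} and $a,c$ are the \emph{ends}. A \emph{leaf} is a vertex with exactly one neighbor, and a \emph{star} is a tree with exactly one non-leaf. A graph is \emph{nontrivial} if it has more than one vertex. To form the \emph{$2$-corona} of a graph $H$, add for each vertex $c$ of $H$ two new vertices $a,b$ and the edges $ab,bc$.

\medskip
\noindent\textbf{Conjectures and known results.} The following conjecture was proposed in~\cite{FH16}.

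\begin{conj}[Foucaud, Henning~\cite{FH16}]\label{conj}
If a graph $G$ on $n$ vertices has no twins and no isolated vertex, then $\gLT(G)\le\frac{2}{3}n$.
\end{conj}

It is known with $\frac34$ in place of $\frac23$~\cite{FH16}, and it has been verified for line graphs~\cite{line} and for cobipartite, split, block and subcubic graphs~\cite{CFHHW}. The main theorem of~\cite{FH16} settles it, together with the case of equality, in the absence of $4$-cycles.

\begin{thm}[Foucaud, Henning~\cite{FH16}]\label{t:main}
If $G$ is a twin-free graph on $n$ vertices with no isolated vertex and no $4$-cycle, then $\gLT(G)\le\frac{2}{3}n$. Equality holds exactly when each component of $G$ is either $C_6$ or the $2$-corona of a nontrivial connected graph with no $4$-cycle.\footnote{The statement in~\cite{FH16} lists the connected extremal graphs. We state it component by component so as to cover disconnected graphs too.}
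\end{thm}

The only earlier proof that we know of is the original one. It is an induction on $n$ that treats trees, graphs with a triangle and graphs of girth at least~$5$ separately. Deleting vertices may create twins, which have to be removed in each case, and the extremal graphs have to be followed through every reduction.

\medskip
\noindent\textbf{Our results.} In Section~\ref{sec:bound} we prove the inequality of Theorem~\ref{t:main} in the stronger form $\gLT(G)\le\frac12(n+p(G))$, where $p(G)$ is the maximum number of vertex-disjoint copies of $P_3$, not necessarily induced, in $G$. This form shows at once that the vertices of an extremal graph can be partitioned into copies of $P_3$, and in Section~\ref{sec:equal} we deduce the characterization from that fact. No outside result is used. Section~\ref{sec:conclu} contains a closing remark.

Several ingredients have precedents. Observation~\ref{ob:one} below is used throughout~\cite{FH16}. Our forest plays a role similar to that of the maximum matching with which Garijo, Gonz\'alez and M\'arquez~\cite{GGM} bound the size of locating-dominating sets in graphs without $4$-cycles. Foucaud and Lehtil\"a~\cite{FL23} pass from a well-chosen spanning tree to the whole graph in their work on total dominating identifying codes in graphs of girth at least~$5$. Spanning subgraphs whose components have order at least~$3$, and their relation to packings of $P_3$, are studied under the name of total edge covers by Fernau and Manlove~\cite{FM09}. Finally, exchanges that use an edge between two leaves are standard for spanning trees with few leaves; see, for example,~\cite{SW08}.

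\section{Preliminaries}

We need two simple facts about graphs without $4$-cycles. The first holds because two vertices with two common neighbors lie on a $4$-cycle.

\begin{ob}\label{ob:one}
Let $D$ be a TD-set of a graph with no $4$-cycle. If $N(u)\cap D=N(v)\cap D$ for distinct vertices $u$ and $v$, then this set consists of a single vertex.
\end{ob}

\begin{ob}\label{ob:span}
If $G$ has no $4$-cycle, then every LTD-set $D$ of a spanning subgraph $H$ of $G$ is an LTD-set of $G$.
\end{ob}
\begin{proof}
Clearly $D$ is a TD-set of $G$. If distinct vertices $u,v\notin D$ had the same neighbors in $D$ in the graph $G$, then $N_G(u)\cap D=N_G(v)\cap D=\{s\}$ for some vertex $s$, by Observation~\ref{ob:one}. The nonempty subsets $N_H(u)\cap D$ and $N_H(v)\cap D$ of $\{s\}$ would then be equal, a contradiction.
\end{proof}

\section{The upper bound of two-thirds the order}\label{sec:bound}

Since $p(G)\le\frac13n$, the next result implies the inequality of Theorem~\ref{t:main}.

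\begin{thm}\label{t:bound}
If $G$ is a twin-free graph on $n$ vertices with no isolated vertex and no $4$-cycle, then $\gLT(G)\le\frac12(n+p(G))$.
\end{thm}
\begin{proof}
Call a spanning forest of $G$ \emph{admissible} if each of its components has at least three vertices. Such a forest exists, because no component of $G$ is a single vertex or a single edge (whose ends would be twins). Choose an admissible forest $F$ with the largest possible number $k$ of components and, subject to this, with as few leaves as possible. Every component contains a $P_3$, so $k\le p(G)$.

Let $D$ consist of all non-leaves of $F$, together with one leaf from each component of $F$ that is a star. In each component of $F$, the vertices of $D$ form a subtree of order at least~$2$, and every leaf is adjacent to a non-leaf. Hence $D$ is a TD-set of $F$, and so of $G$.

\begin{clm}\label{c:locate}
$D$ is an LTD-set of $G$.
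\end{clm}
\claimproof
Suppose that distinct vertices $u,v\notin D$ have the same neighbors in $D$. By Observation~\ref{ob:one}, $N_G(u)\cap D=N_G(v)\cap D=\{s\}$ for some vertex $s$. As $D$ is a TD-set of $F$, the vertex $s$ is adjacent in $F$ to $u$, to $v$ and to some vertex of $D$. Thus $s$ has degree at least~$3$ in $F$.

Since $u$ and $v$ are not twins, some third vertex $w$ is adjacent in $G$ to exactly one of them, say to $u$. Then $w\notin D$, so both $u$ and $w$ are leaves of $F$. Detach $u$ from $s$ and attach it to $w$. The resulting forest $F-us+uw$ still has $k$ components. It is admissible, since only the component of $s$ can lose a vertex, and $s$ keeps at least two neighbors. It has no new leaf, and $w$ is no longer a leaf. This contradicts the choice of $F$.~\smallqed

\begin{clm}\label{c:count}
A component $T$ of $F$ of order $t$ contains at most $\frac12(t+1)$ vertices of $D$.
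\end{clm}
\claimproof
A star contains two vertices of $D$, and $t\ge3$. So assume that $T$ is not a star, and let $d$ be the number of its non-leaves. These form a subtree with $d-1$ edges. If $e$ is one of these edges, then both components of $T-e$ have at least two vertices, and by the maximality of $k$ one of them has exactly two. That component consists of a leaf $\ell$ of $T$ and its neighbor, and $e$ is the only other edge of $T$ at this neighbor. Thus $\ell$ determines $e$. Since $T$ has $t-d$ leaves, we obtain $d-1\le t-d$, as required.~\smallqed

\medskip
Summing over the components of $F$ gives $\gLT(G)\le|D|\le\frac12(n+k)\le\frac12(n+p(G))$.
\end{proof}

\section{Graphs achieving the bound}\label{sec:equal}

The parameter $\gLT$ is additive over components, and each component inherits the hypotheses of Theorem~\ref{t:main}. The following result therefore completes the proof of that theorem.

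\begin{thm}\label{t:equal}
Let $G$ be a nontrivial connected twin-free graph on $n$ vertices with no $4$-cycle. Then $\gLT(G)=\frac23n$ if and only if $G$ is $C_6$ or the $2$-corona of a nontrivial connected graph with no $4$-cycle.
\end{thm}
\begin{proof}
A TD-set of $C_6$ needs two vertices from each side of the bipartition. In a $2$-corona, for each attached path $abc$ with leaf $a$, a TD-set contains $b$ and at least one of $a$ and $c$. In both cases $\gLT(G)\ge\frac23n$, and equality follows from Theorem~\ref{t:bound}.

Conversely, suppose that $\gLT(G)=\frac23n$. Theorem~\ref{t:bound} gives $p(G)=\frac13n$, so $G$ has a \emph{$P_3$-factor}, that is, a spanning subgraph $F$ all of whose components are copies of $P_3$. Given any such $F$, an \emph{outside neighbor} of a vertex is a neighbor in $G$ that lies on a different path of $F$. The two ends of a path of $F$ are not twins, so at least one of them has an outside neighbor. We also note the following.
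\begin{itemize}
\item[$(*)$] \emph{If the vertex set of a subgraph of $G$ is that of $m$ paths of $F$, then this subgraph has no LTD-set of size less than $2m$.}
\end{itemize}
Indeed, adding to such a set the center and one end of every other path would give, by Observation~\ref{ob:span}, an LTD-set of $G$ of size less than $\frac23n$.

\begin{clm}\label{c:center}
In every $P_3$-factor $F$, the center of each path has degree~$2$ in $G$.
\end{clm}
\claimproof
Suppose that the center of a path $abc$ of $F$ has an outside neighbor $x$. We may assume that $c$ has an outside neighbor $y$, possibly equal to $x$. If $x$ and $y$ are the two ends of one path $xzy$ of $F$, then $\{b,c,x\}$ is an LTD-set of the tree with edges $ab,bc,cy,bx,xz$, contrary to~$(*)$.

Otherwise, we can select the center and one end from each path other than $abc$ in such a way that $x$ and $y$ are selected. Let $D$ consist of $b$ and the selected vertices. Then $D$ is a TD-set of $F+bx+cy$. In this graph $c$ has two neighbors in $D$, while the other vertices outside $D$, one on each path, are adjacent only to the centers of their own paths. By Observation~\ref{ob:span}, $D$ is an LTD-set of $G$. But $|D|=\frac23n-1$, a contradiction.~\smallqed

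\medskip
Now fix a $P_3$-factor $F$.

\begin{clm}\label{c:ends}
If both ends of some path of $F$ have outside neighbors, then $G$ is $C_6$.
\end{clm}
\claimproof
Let $abc$ be such a path, and let $x$ and $y$ be outside neighbors of $a$ and $c$, respectively. Then $x\ne y$, since $G$ has no $4$-cycle, and both are ends of their paths, by Claim~\ref{c:center}. If they lie on different paths, then the edges $xa$ and $cy$ join three paths of $F$ into a path $v_1v_2\ldots v_9$. This path has the LTD-set $\{v_2,v_3,v_6,v_7,v_8\}$, contrary to~$(*)$.

Hence $F$ contains a path $xzy$, and $abcyzxa$ is a $6$-cycle. By cutting this cycle into two copies of $P_3$ suitably, we can make any one of its vertices a center in a $P_3$-factor of $G$. By Claim~\ref{c:center}, all six vertices have degree~$2$ in $G$. As $G$ is connected, it equals this cycle.~\smallqed

\medskip
Assume that $G$ is not $C_6$. By the two claims, each path of $F$ can be written $abc$ so that $c$ has an outside neighbor while $a$ and $b$ have none. Moreover, $a$ is not adjacent to $c$, for otherwise $a$ and $b$ would be twins. Thus $G$ is the $2$-corona of the subgraph induced by the vertices $c$. This subgraph is nontrivial because each $c$ has an outside neighbor, and it is connected and has no $4$-cycle because the same is true of $G$.
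\end{proof}

\section{Conclusion}\label{sec:conclu}

We have derived Theorem~\ref{t:main} from a single extremal choice of spanning forest. In the proof of the upper bound, $4$-cycles matter at only one point, namely the use of Observation~\ref{ob:one} in Claim~\ref{c:locate}. For an arbitrary twin-free graph without isolated vertices, the same construction therefore gives a TD-set $D$ of size at most $\frac23n$ such that two vertices outside $D$ can have the same neighbors in $D$ only if they have at least two neighbors there. Can the forest be chosen so that no such pair remains? A positive answer would prove Conjecture~\ref{conj}.

\end{document}
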